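\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,stmaryrd,booktabs,tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\mathit{id}}
\newcommand{\eq}{\mathit{eq}}
\newcommand{\disj}{\mathit{disj}}
\newcommand{\closed}{\mathit{closed}}
\newcommand{\fulleq}{\mathit{full\text{-}eq}}
\newcommand{\fulldisj}{\mathit{full\text{-}disj}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\sem}[2]{\llbracket #1\rrbracket^{#2}}
\newcommand{\geqn}[3]{{\geq_{#1}}\,#2.#3}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Expressiveness of SHACL Features: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogaerts, Jakubowski and Van den Bussche proved that equality tests,
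disjointness tests and closure constraints are all primitive in the RDF
schema language SHACL: none of them can be simulated by the rest of the
language. We give a short proof of this theorem. One family of graphs serves
for both kinds of tests. The nodes lie on a circle, and each points to the
next $k$. A path of a given form then reaches an arc of known size, and the
outcome of the tests can be read off from that size.

The method also covers stratified recursion and the ``full'' versions of the
tests. Here one published claim needs a correction, because full equality
can express full disjointness. We determine all inclusions between the
resulting languages.
\end{abstract}

\maketitle

\section{Introduction}

Data on the Web is often published as an RDF graph, a directed graph whose
edges are labeled by property names. SHACL \cite{shacl} is the W3C language
for stating what such a graph should look like. Its formulas, called
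\emph{shapes}, describe a node through its surroundings. In the formalization
that goes back to Corman, Reutter and Savkovi\'c \cite{corman}, most of the
language is familiar from description logics: there are boolean connectives,
constants, and counting along regular paths. Three further features are
illustrated by the following conditions on a person.
\begin{description}
\item[Equality] ``The people she follows are exactly her followers.'' This is
  the shape $\eq(\mathsf{follows}^-,\mathsf{follows})$.
\item[Disjointness] ``Nobody she follows is her follower.'' This is
  $\disj(\mathsf{follows}^-,\mathsf{follows})$.
\item[Closure] ``All her outgoing edges are labeled $\mathsf{follows}$.''
  This is $\closed(\{\mathsf{follows}\})$.
\end{description}

Bogaerts, Jakubowski and Van den Bussche \cite{bjv22,bjv24} showed that each
feature is \emph{primitive}: it defines a class of graphs that no schema
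without it can define. The subject is also treated in Jakubowski's thesis
\cite{thesis}, and later work compares SHACL with other schema languages
\cite{common25,common26}. We know of no proof of the theorem other than
the original one.

Closure is the easy case. For equality and for disjointness, the proof in
\cite{bjv24} builds two graphs on whose nodes every shape without the feature
is either always true or always false. Most of the effort goes into path
expressions. They are put in a normal form, divided into safe and unsafe
ones, and then analyzed in three more inductions on the particular graphs.
The hardest of these concerns a cycle of blocks of two kinds, and has to
track several alternatives for each kind. Two inductions on shapes complete
the argument.

We keep the plan of that proof, including its all-or-nothing invariant and
its device of giving all property names the same edges. We also keep its
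argument for closure. What we change is the graphs. Our contributions are the
following.
\begin{itemize}
\item We prove the theorem using three members of a single family of
  circulant graphs. The analysis of path expressions reduces to one formula
  for the size of an arc, and one induction on shapes serves both features.
  No result of \cite{bjv24} is assumed.
\item We apply the same induction to \emph{full} equality and disjointness
  tests, which compare two arbitrary path expressions. This avoids the
  enumerations of path types used for these tests in \cite{bjv24}.
\item We observe that full equality expresses full disjointness, contrary to
  the second half of \cite[Theorem~5.2]{bjv24}. We prove the corrected
  statement. It remains true that each full test adds power to SHACL.
\item We carry all of this over to stratified recursion.
\end{itemize}

Section~\ref{sec:defs} recalls the definitions, and Section~\ref{sec:main}
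contains the entire proof of the main theorem. Full tests are the subject of
Section~\ref{sec:full}, and recursion of Section~\ref{sec:rec}. We conclude
in Section~\ref{sec:concl}.

\section{Shape schemas}\label{sec:defs}

We use the language of \cite{bjv24}. Let $N$ and $P$ be disjoint infinite
sets, of \emph{node names} and \emph{property names}.

\subsection{Shapes}

\emph{Path expressions} $E$ and \emph{shapes} $\phi$ have the syntax
\begin{align*}
E &::= \id \mid p \mid p^- \mid E\cup E \mid E/E \mid E^*,\\
\phi &::= \top \mid \{c\} \mid \phi\land\phi \mid \phi\lor\phi \mid \neg\phi
  \mid \geqn nE\phi \mid \eq(E,p) \mid \disj(E,p) \mid \closed(R),
\end{align*}
where $p\in P$, $c\in N$, $n\geq1$, and $R\subseteq P$ is finite. We write
$\exists E.\phi$ for $\geqn1E\phi$. By a \emph{test} we mean a shape
$\eq(\cdot,\cdot)$ or $\disj(\cdot,\cdot)$.

\subsection{Graphs and their interpretation}

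A \emph{graph} $G$ is a finite subset of $N\times P\times N$. A triple
$(u,p,v)\in G$ is a \emph{$p$-edge} from $u$ to $v$. It is \emph{symmetric}
if also $(v,p,u)\in G$.

Evaluation takes place over all of $N$, including the names that do not occur
in $G$. A path expression denotes a binary relation on $N$: $\id$ is the
identity, $p$ is given by the $p$-edges, $p^-$ is the converse of $p$, and
the three operators are union, composition and reflexive-transitive closure.
When the graph is understood, $E(v)$ is the set of names to which $E$ relates
$v$, and we say that $E$ \emph{reaches} these from $v$. The connectives and
$\top$ have their usual meaning, and the other shapes are evaluated as
follows.
\begin{center}
\begin{tabular}{ll}
\toprule
shape & holds at $v\in N$ when\\
\midrule
$\{c\}$ & $v=c$\\
$\geqn nE\psi$ & $\psi$ holds at $n$ or more elements of $E(v)$\\
$\eq(E,p)$ & $E(v)=p(v)$\\
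$\disj(E,p)$ & $E(v)\cap p(v)=\emptyset$\\
$\closed(R)$ & every edge leaving $v$ has its label in $R$\\
\bottomrule
\end{tabular}
\end{center}
The set of names at which $\phi$ holds in $G$ is written $\sem\phi G$.

\subsection{Targets and shape schemas}

A \emph{shape schema} is a finite set of inclusions $\phi_1\subseteq\phi_2$
between shapes. It \emph{defines} the class of graphs $G$ with
$\sem{\phi_1}G\subseteq\sem{\phi_2}G$ for each of its inclusions. Real SHACL
admits only certain left-hand sides, called \emph{targets}; among them are
$\exists p.\top$ and $\exists p^-.\top$. The classes considered below are
defined using these targets, while their undefinability is proved for
arbitrary left-hand sides.

\section{Expressiveness of SHACL features}\label{sec:main}

For $F\subseteq\{\eq,\disj,\closed\}$, let $\lang(F)$ consist of the schemas
that use, of these three features, only those in $F$. Fix a property name
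$r$. The following classes are taken from \cite{bjv24}.
\begin{description}
\item[Equality] $Q_\eq$ is defined by $\exists r.\top\subseteq\eq(r^-,r)$.
  It requires every $r$-edge to be symmetric.
\item[Disjointness] $Q_\disj$ is defined by
  $\exists r.\top\subseteq\neg\disj(r^-,r)$. It requires every source of an
  $r$-edge to be the source of a symmetric one.
\item[Closure] $Q_\closed$ is defined by
  $\exists r.\top\subseteq\closed(\{r\})$. It requires every source of an
  $r$-edge to have no outgoing edge with another label.
\end{description}

\begin{thm}[{\cite[Theorem~3.1]{bjv24}}]\label{thm:main}
If $X\in\{\eq,\disj,\closed\}$ and $X\notin F$, then no schema in $\lang(F)$
defines $Q_X$.
\end{thm}

Fix a finite set $\Sigma\subseteq N\cup P$ containing $r$, put
$\Pi=\Sigma\cap P$, and fix $m\geq2$. Call a shape \emph{bounded} if it only
mentions names from $\Sigma$ and its quantifiers $\geq_n$ have $n\leq m$.
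Choose a set $V$ of $2m+1$ node names outside $\Sigma$, and identify it with
the integers modulo $2m+1$. For $m\leq k\leq 2m$, let
\[
G_k=\{(v,p,v+i)\mid v\in V,\ p\in\Pi,\ 1\leq i\leq k\}.
\]
We need three of these graphs, shown in Figure~\ref{fig}.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\foreach \kk/\sh in {2/0,3/4,4/8} {
  \begin{scope}[xshift=\sh cm]
    \foreach \x in {0,...,4} {
      \node[circle,draw,inner sep=1.5pt] (v\x) at ({90-72*\x}:1.3) {\small\x};
    }
    \foreach \x in {0,...,4} {
      \foreach \dd in {1,...,\kk} {
        \pgfmathtruncatemacro{\y}{mod(\x+\dd,5)}
        \draw[-{Latex[length=1.8mm]}] (v\x) -- (v\y);
      }
    }
    \node at (0,-1.75) {$G_{\kk}$};
  \end{scope}
}
\end{tikzpicture}
\caption{$G_m$, $G_{m+1}$ and $G_{2m}$ for $m=2$. From left to right: no
edge, some edges, and all edges are symmetric.}
\label{fig}
\end{figure}

\begin{prop}\label{prop:main}
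Let $\phi$ be a bounded shape.
\begin{enumerate}
\item If $\phi$ does not use $\disj$, then
  $\sem\phi{G_m}=\sem\phi{G_{m+1}}$.
\item If $\phi$ does not use $\eq$, then
  $\sem\phi{G_{m+1}}=\sem\phi{G_{2m}}$.
\end{enumerate}
\end{prop}

This gives the theorem for $\disj$ and $\eq$. Indeed, the edge from $v$ to
$v+i$ in $G_k$ is symmetric exactly when $2m+1-i\leq k$. So $G_m$ has no
symmetric edges, and $G_{2m}$ has only symmetric edges. In $G_{m+1}$ the
edges with $i=m$ are symmetric, and those with $i=1$ are not. Thus
$Q_\disj$ contains $G_{m+1}$ but not $G_m$, and $Q_\eq$ contains $G_{2m}$ but
not $G_{m+1}$. Given a schema without $X$, choose $\Sigma$ and $m$ so that
all its shapes are bounded. By the proposition, the schema accepts both
graphs of the relevant pair or neither, so it does not define $Q_X$.

After some preliminaries, we prove the two parts of the proposition in
Sections~\ref{sec:disj} and~\ref{sec:eq}. Closure is handled in
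Section~\ref{sec:closed}.

\subsection{Preliminaries on path expressions and shapes}

A \emph{letter} is an expression $p$ or $p^-$ with $p\in\Pi$. A \emph{word}
$w$ is a sequence of $|w|\geq0$ letters, evaluated as their composition; the
empty word $\eps$ is evaluated as $\id$. As is usual for regular path queries
\cite{mw95}, we read a path expression $E$ over $\Pi$ as a regular
expression. Its language $L(E)$ is a nonempty set of words that does not
depend on any graph. Since composition distributes over unions, in every
graph
\begin{equation}\label{eq:words}
E(v)=\bigcup_{w\in L(E)}w(v).
\end{equation}

Given two graphs $G$ and $G'$, call a shape \emph{uniform} if it is true on
all of $V$ in both graphs, or false on all of $V$ in both. The next lemma
says that only the tests have to be checked.

\begin{lem}\label{lem:uniform}
Let $G,G'\subseteq V\times\Pi\times V$, and suppose that in both graphs every
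letter reaches at least $m$ nodes from each $v\in V$. If all tests in a
bounded shape $\phi$ are uniform, then $\phi$ is uniform and
$\sem\phi G=\sem\phi{G'}$.
\end{lem}

\begin{proof}
A name $x\notin V$ lies on no edge of either graph. So in both, $E(x)$ is
$\{x\}$ if $\eps\in L(E)$ and is empty otherwise. The evaluation of $\phi$ at
$x$ therefore never leaves $x$, and has the same outcome in both graphs.

It remains to prove uniformity, by induction on $\phi$. On $V$, the shape
$\top$ is true, $\{c\}$ is false, and $\closed(R)$ is true exactly when
$\Pi\subseteq R$. Tests are uniform by assumption, and connectives preserve
uniformity. Consider $\geqn nE\psi$ at $v\in V$, and note that
$E(v)\subseteq V$. If $\psi$ is false on $V$, the shape is false. If $\psi$
is true on $V$, the shape says that $E(v)$ has at least $n$ elements. For
$L(E)=\{\eps\}$ this holds exactly when $n=1$. Otherwise it holds, because
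$L(E)$ contains a nonempty word, whose last letter already reaches $m\geq n$
nodes. In no case does the answer depend on $v$ or on the graph.
\end{proof}

The lemma applies to the graphs $G_k$, where every letter reaches $k\geq m$
nodes. Write $[i,j]$ for the \emph{arc} consisting of the residues of the
integers $i,\dots,j$. In $G_k$, a letter $p$ takes $[i,j]$ to $[i+1,j+k]$,
and $p^-$ takes it to $[i-k,j-1]$. Each letter thus lengthens the interval by
$k-1$. Starting from $[v,v]$, we find that for every word $w$ and $v\in V$,
\begin{equation}\label{eq:arc}
\sharp\,w(v)=\min\bigl(2m+1,\ 1+|w|(k-1)\bigr).
\end{equation}

\subsection{Disjointness}\label{sec:disj}

Let $k<2m$ and $v\in V$. We claim that in $G_k$,
\[
\eq(E,p)\text{ holds at }v\quad\Longleftrightarrow\quad L(E)\subseteq\Pi .
\]
A word consisting of one property name reaches exactly $p(v)=[v+1,v+k]$.
Every other word reaches a node outside this arc: the empty word reaches $v$,
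an inverse letter reaches $v-1=v+2m$, and a word of length at least two
reaches more than $k$ nodes by \eqref{eq:arc}. The claim now follows from
\eqref{eq:words}.

Equality tests are therefore uniform for $G_m$ and $G_{m+1}$, and
Lemma~\ref{lem:uniform} gives Proposition~\ref{prop:main}(1). \qed

\subsection{Equality}\label{sec:eq}

Let $k>m$ and $v\in V$. We claim that in $G_k$,
\[
\disj(E,p)\text{ holds at }v\quad\Longleftrightarrow\quad L(E)=\{\eps\}.
\]
The empty word reaches only $v$, which is not in $p(v)$. For a nonempty word
$w$, both $w(v)$ and $p(v)$ contain more than half of $V$ by \eqref{eq:arc},
so they meet. Again the claim follows from \eqref{eq:words}.

Disjointness tests are therefore uniform for $G_{m+1}$ and $G_{2m}$, and
Lemma~\ref{lem:uniform} gives Proposition~\ref{prop:main}(2). \qed

\subsection{Closure}\label{sec:closed}

Here we repeat the argument of \cite{bjv24}. Take a schema without $\closed$
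and a property name $q\neq r$ that it does not mention. Its shapes never
inspect $q$-edges, so they have the same values in $\{(v,r,v)\}$ and in
$\{(v,r,v),(v,q,v)\}$. Only the first graph is in $Q_\closed$. This completes
the proof of Theorem~\ref{thm:main}. \qed

\section{Extensions for full equality and disjointness tests}\label{sec:full}

The features $\fulleq$ and $\fulldisj$ allow the tests $\eq(E_1,E_2)$ and
$\disj(E_1,E_2)$, which state that $E_1(v)$ and $E_2(v)$ are equal,
respectively disjoint. Lemma~\ref{lem:uniform} and Section~\ref{sec:closed}
apply to them without change. For fixed property names $p\neq q$, the
associated classes in \cite{bjv24} are
\[
Q_\fulleq:\ \exists p^-.\top\subseteq\neg\eq(p^-,q^-),
\qquad
Q_\fulldisj:\ \exists p^-.\top\subseteq\neg\disj(p^-,q^-).
\]

The two features are not independent. The reason is a familiar fact from the
calculus of relations \cite{tarski}: two paths from $v$ meet exactly when one
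can go out along the first and return along the second. The converse $E^-$ of
a path expression is again a path expression, obtained by reversing all
compositions and inverting all letters.

\begin{prop}\label{prop:collapse}
The shape $\disj(E_1,E_2)$ is equivalent to $\neg\eq(\id\cup E,E)$, where
$E=E_1/E_2^-$.
\end{prop}

\begin{proof}
$E_1(v)$ meets $E_2(v)$ iff $v\in E(v)$, that is, iff $\{v\}\cup E(v)=E(v)$.
\end{proof}

\begin{rem}
In particular, $Q_\fulldisj$ is defined by
$\exists p^-.\top\subseteq\eq(\id\cup p^-/q,\ p^-/q)$. This refutes the
second half of \cite[Theorem~5.2]{bjv24}, which says that $Q_\fulldisj$ is
not definable in $\lang(\disj,\fulleq,\closed)$. The proposition also refutes
the claim in Section~5.3 of that paper that disjointness is primitive over
$\lang(\fulleq,\closed)$. The slip is in the table of strings in its
Section~5.2. There $p^-/q$ is listed as relating all pairs from a set
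$A\cup B$ in the graph $G$. But $G$ is built so that $p^-(a)$ and $q^-(a)$
are disjoint for $a\in A$, so the pairs $(a,a)$ are missing.
\end{rem}

For a set $F$ of the five features, let $\overline F$ be its closure under
the rules that $\fulleq$ brings $\eq$ and $\fulldisj$, and that $\fulldisj$
brings $\disj$. There are no other dependencies:

\begin{thm}\label{thm:full}
For each of the five features $X$, the class $Q_X$ is definable in $\lang(F)$
if and only if $X\in\overline F$. Consequently, every class definable in
$\lang(F_1)$ is definable in $\lang(F_2)$ if and only if
$F_1\subseteq\overline{F_2}$.
\end{thm}

The ``if'' directions follow from Proposition~\ref{prop:collapse}. For the
converse, Section~\ref{sec:main} covers $X=\closed$, and also $X=\disj$,
since $\disj\notin\overline F$ means $F\subseteq\{\eq,\closed\}$. Three
statements remain:
\begin{enumerate}
\item[(a)] $Q_\eq$ is not definable in $\lang(\disj,\fulldisj,\closed)$;
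\item[(b)] $Q_\fulleq$ is not definable in
  $\lang(\eq,\disj,\fulldisj,\closed)$;
\item[(c)] $Q_\fulldisj$ is not definable in $\lang(\eq,\disj,\closed)$.
\end{enumerate}
Statements (a) and (b) are also in \cite{bjv24}, and (c) replaces the refuted
claim. As before, we choose $\Sigma$ and $m$ so that a given schema has only
bounded shapes. Now we also require $p,q\in\Pi$ and $m\geq5$.

\subsection{Dense graphs}

Call $H\subseteq V\times\Pi\times V$ \emph{dense} if it has no self-loops and
every letter reaches more than $m$ nodes from each $v\in V$.

\begin{lem}\label{lem:dense}
In a dense graph, $\disj(E_1,E_2)$ holds at $v\in V$ if and only if
$|w_1|+|w_2|=1$ for all $w_1\in L(E_1)$ and $w_2\in L(E_2)$.
\end{lem}

\begin{proof}
By \eqref{eq:words}, it suffices to show that $w_1(v)$ and $w_2(v)$ are
disjoint exactly when $|w_1|+|w_2|=1$. If both words are nonempty, both sets
contain more than half of $V$, so they meet. Otherwise, say $w_2=\eps$, and
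the question is whether $v\in w_1(v)$. This is true for $w_1=\eps$ and false
for a letter. It is true for $w_1=wa$ with $w$ a nonempty word and $a$ a
letter, since $w(v)$ meets $a^-(v)$.
\end{proof}

So full disjointness tests are uniform for any two dense graphs. As
$G_{m+1}$ and $G_{2m}$ are dense, Lemma~\ref{lem:uniform} gives (a).

\subsection{Full equality and full disjointness}

For (b) and (c) we take a nearly complete circulant graph and alter the edges
that enter one node.

\begin{defi}
Put $D_q=\{3,4\}$, and $D_s=\{1,2\}$ for all other $s\in\Pi$. For
$A,B\subseteq V-\{0\}$, the graph $H(A,B)$ on $V$ has the following edges,
for $s\in\Pi$.
\begin{itemize}
\item For $y\neq0$, there is an $s$-edge from $x$ to $y$ iff
  $y-x\notin\{0\}\cup D_s$.
\item There is an $s$-edge from $x$ to $0$ iff $x\in A$ (when $s\neq q$) or
  $x\in B$ (when $s=q$).
\end{itemize}
We use three choices of $A$ and $B$:
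\begin{center}
\begin{tabular}{lll}
\toprule
graph & $A=p^-(0)$ & $B=q^-(0)$\\
\midrule
$H_0$ & $V-\{0\}$ & $V-\{0,1\}$\\
$H_1$ & $V-\{0\}$ & $V-\{0\}$\\
$H_2$ & $\{1,3,\dots,2m-1\}$ & $\{2,4,\dots,2m\}$\\
\bottomrule
\end{tabular}
\end{center}
\end{defi}

These graphs have no self-loops. A letter reaches all but at most four nodes
of $V$, except that from $0$ an inverse letter reaches $A$ or $B$. Hence
every letter, and so every nonempty word, reaches at least $m\geq5$ nodes
from each node. Moreover, $H_0$ and $H_1$ are dense.

Node $0$ shows that $H_1\notin Q_\fulleq$ and $H_2\notin Q_\fulldisj$. The
graph $H_0$ is in $Q_\fulldisj$ because it is dense. It is also in
$Q_\fulleq$, because $A\neq B$ and $v-1\in q^-(v)-p^-(v)$ for $v\neq0$.

\begin{lem}\label{lem:H}
Let $s\in\Pi$ and $v\in V$. In each of $H_0$, $H_1$ and $H_2$:
\begin{enumerate}
\item $\disj(E,s)$ holds at $v$ iff $L(E)=\{\eps\}$;
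\item $\eq(E,s)$ holds at $v$ iff $L(E)\subseteq\{t\in\Pi\mid D_t=D_s\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $s(v)$ omits $v$, and omits at most four nodes in all. A nonempty
word reaches at least five. This gives (1).

For (2), property names $t$ with $D_t=D_s$ have the same edges as $s$. We
show that every other word $w$ reaches a node outside $s(v)$. The empty word
reaches $v$. For nonempty $w$ it suffices to reach a nonzero node of the
two-element set $v+D_s$.
\begin{itemize}
\item A property name $t$ with $D_t\neq D_s$ reaches all nonzero nodes of
  $v+D_s$.
\item From $v\neq0$, an inverse letter omits only nodes of $[v-4,v]$, so it
  reaches all of $[v+1,v+4]$. From $0$ it reaches $A$ or $B$, and each of
  these meets both $\{1,2\}$ and $\{3,4\}$.
\item A word $w'a$ with $w'$ nonempty reaches every $y\neq0$, because
  $a^-(y)$ omits at most four nodes and therefore meets $w'(v)$. \qedhere
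\end{itemize}
\end{proof}

Thus ordinary tests are uniform for any two of these graphs, and by
Lemma~\ref{lem:dense} full disjointness tests are uniform for $H_0$ and
$H_1$. Lemma~\ref{lem:uniform}, applied to $H_0,H_1$ and to $H_0,H_2$, gives
(b) and (c). This proves Theorem~\ref{thm:full}. \qed

\section{Extension to stratified recursion}\label{sec:rec}

Recursive schemas allow \emph{shape names} $\sigma$ as atomic shapes. They
are defined by a finite set of rules $\sigma\gets\phi$. Such a program is
\emph{stratified} if it splits into a sequence of strata such that each name
is defined in one stratum, and the bodies in a stratum use only names of
earlier strata and, positively, names of that stratum.

An \emph{assignment} gives each shape name a subset of $N$. The strata are
evaluated in order. Each takes the least fixpoint of the monotone operator
that sends an assignment of its names to the assignment giving $\sigma$ the
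union of the values of the bodies for $\sigma$. A \emph{stratified shape
schema} consists of a stratified program and a finite set of inclusions, which
are checked under the resulting assignment.

\begin{thm}
Theorems~\ref{thm:main} and~\ref{thm:full} also hold for stratified shape
schemas.
\end{thm}

\begin{proof}
Tests contain no shape names, so Proposition~\ref{prop:collapse} can be used
inside rules without affecting stratification. For the two graphs of
Section~\ref{sec:closed}, a stratum without $\closed$ and without $q$ has the
same operator in both, so that argument is unchanged.

In the other cases, let $\Sigma$ and $m$ cover the rules as well as the
inclusions, and let $G,G'$ be the pair of graphs used before. Call an
assignment uniform if each of its sets contains $V$ or is disjoint from $V$.
When both graphs carry the same uniform assignment, shape names are just
further base cases in Lemma~\ref{lem:uniform}. Hence, if the earlier strata
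have the same uniform result in $G$ and $G'$, the two operators of the next
stratum agree on uniform assignments and preserve uniformity. The least
fixpoint is obtained from the empty assignment by iterating the operator and
taking unions, which also preserve uniformity. By induction on the strata,
the program yields the same uniform assignment in both graphs. By
Lemma~\ref{lem:uniform} again, they satisfy the same inclusions of the schema.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The proof of Theorem~\ref{thm:main} rests on two properties of arcs. A proper
arc grows with every step, so a longer path cannot imitate a single edge in
an equality test. Two arcs that each cover more than half of the circle must
meet, which settles the disjointness tests.

Corman et al.\ \cite{corman} suggested that disjointness can be eliminated by
recursion, through an encoding that is reported to be incorrect in
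\cite{bjv24}. Proposition~\ref{prop:collapse} shows that once full equality
is available, it can be eliminated without any recursion.

The argument of Section~\ref{sec:rec} works equally for greatest fixpoints,
starting from $N$ and taking intersections. It does not extend to the stable
or supported models of unstratified programs, since these need not be uniform
on our graphs.

\end{document}
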